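# Irreducible exotic annuli and Möbius strips from ordinary Casson handles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eli constructed infinitely many exotic proper annuli and Möbius strips in $\mathbb R^4$ that are not end sums of standard surfaces with exotic planes. We give a short proof of his theorem. Each of our surfaces is one disc with one band, and the only infinite object used is the simplest Casson handle.

## 1. Introduction

Surfaces in $\mathbb R^4$ are smooth and properly embedded. Isotopies are ambient, and are smooth unless called topological. The *standard* open annulus and Möbius strip are the interiors of unknotted bands pushed from $S^3$ into $B^4$. A surface is *exotic* if it is topologically, but not smoothly, isotopic to a standard one.

To form the *end sum* $S\natural P$ of two surfaces, choose a proper ray in each, delete its open tubular neighbourhood from the ambient space, and glue the two boundary pairs $(\mathbb R^3,\mathbb R)$. The double branched cover of an end sum is the end sum of the covers. The cover $R_P$ of an exotic plane $P$ is homeomorphic to $\mathbb R^4$. We call $P$ and $R_P$ *small* if every compact codimension-0 submanifold of $R_P$ embeds smoothly in $\mathbb R^4$.

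Gompf [G3] produced exotic surfaces by end-summing with exotic planes, and asked what remains modulo this operation. Eli obtained the following result.

**Theorem** ([E, Theorem 1.1]). *There are explicit sequences of open Möbius strips $M_n$ and open annuli $A_n$ in $\mathbb R^4$ with the following properties.*

**(a)** *They are topologically standard. Their double branched covers are pairwise non-diffeomorphic exotic smoothings of $\overline{\mathbb{CP}}{}^2\setminus\mathrm{pt}$ and of $S^2\times\mathbb R^2$, respectively. In particular, the surfaces are exotic and distinct.*

**(b)** *None is an end sum of a standard surface with exotic planes.*

**(c)** *They remain pairwise non-isotopic after end-summing with any small exotic planes.*

**(d)** *$A_n\natural P$ is not isotopic to $A_k$, for any $n,k$ and any exotic plane $P$.*

**The known proof.** We know of no proof other than Eli's. It builds the cover first, from a new kind of exotic 2-handle that is invariant under an involution. That handle is shown to be topologically standard using Casson–Siebenmann proper homotopy theory and the Freedman–Quinn proper $h$-cobordism theorem. Its Stein structure is found by Kirby calculus. The branch surface has infinitely many bands and must be standardized separately.

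**What is new.** No invariant exotic handle is needed. We start downstairs with the standard band in $B^4$ and replace neighbourhoods of finitely many trivial discs, disjoint from it, by Casson handles. The ambient space is still $\mathbb R^4$, and the surface is topologically standard directly by Freedman's theorem. Upstairs the Casson handles are exchanged in pairs. If the discs link the band, the generator of $H_2$ runs over these handles, and this forces its genus to be large. The only deep inputs are Freedman's theorem on Casson handles, Eliashberg's theorem and the adjunction inequality. All three are also used in [E].

Sections 2–5 prove the theorem except for (d) with $n=k$ and $P$ small. This is what the argument in [E] establishes: for small $P$ it compares genera, which does not address $n=k$. Section 6 proves the remaining case by changing the boundary curves of the discs. So we obtain the theorem exactly as stated.

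Presenting $\mathbb R^4$ with Casson handles that miss the surface is a device from [G3], also used in [E]. Bounding genus with Stein Casson handles is Gompf's method [G1, G2], and applying it to the branched cover is Eli's strategy.

## 2. Standard tools

**Casson handles** (see [GS, §6.1]). In $\partial(S^1\times B^3)$, let $W$ be the untwisted Whitehead curve with positive clasp, and let $\mu=S^1\times\mathrm{pt}$ be a meridian of the dotted circle. The Casson handle $CH_+$ is attached to a framed knot $\gamma$ in stages. One stage consists of a boundary sum with $S^1\times B^3$, followed by a 2-handle along $\gamma\# W$ with the framing of $\gamma$. The next stage is attached to the new $0$-framed $\mu$, and so on. Since $W$ has a genus-one Seifert surface, $\gamma$ bounds a genus-one surface in $CH_+$ that induces its framing.

> **(T1)** $CH_+$ is homeomorphic to $D^2\times\mathbb R^2$ [F, Theorem 1.1] and embeds smoothly in it [C], in both cases relative to the attaching region.

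Let $D$ be a union of disjoint properly embedded discs in a compact oriented 4-manifold $Z$. Its tubular neighbourhood $\nu D$ consists of 2-handles with cocores $D$. Write $Z[D]$ for the open manifold obtained by replacing each of these handles by $CH_+$ and deleting the boundary. By (T1), there are a homeomorphism and a smooth embedding
$$Z[D]\longrightarrow\operatorname{int}Z. \tag{1}$$
Both are the identity outside $\nu D$, and both induce isomorphisms on homology.

**Stein surfaces.**

> **(T2)** A 1-handlebody with 2-handles attached along a Legendrian link with framings $tb-1$ is Stein. Its class $c_1$ is represented by the cochain of rotation numbers ([El]; [G1, Theorem 1.3 and Proposition 2.3]).

> **(T3)** If a closed connected oriented surface of genus $g\ge0$ is smoothly embedded in a Stein surface and represents a class $\sigma\ne0$, then $2g-2\ge\sigma^2+|\langle c_1,\sigma\rangle|$ ([LM], [OS]; see [Fo, Appendix, Theorem II]).

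We draw fronts over 1-handles as in [G1, §2]. There $tb$ is the writhe minus the number of left cusps. A crossing is positive exactly when its strands run in the same horizontal direction. A stabilization lowers $tb$ by one and changes the rotation number $r$ by $\pm1$, with either sign available. Legendrian connected sum satisfies
$$tb(J\#J')=tb(J)+tb(J')+1$$
[EH, §3]. This is a local statement about framings, so the knots need not be null-homologous.

**Isotopy.** Let $h$ be an orientation-preserving homeomorphism of $\mathbb R^4$ that is a local diffeomorphism near some point. After translations, this point is $0=h(0)$, and $h(tx)/t$ is an isotopy from a linear map to $h$. So $h$ is isotopic to the identity, and smoothly so if it is a diffeomorphism.

## 3. The surfaces

View $S^3$ as the suspension of $S^2=\mathbb C\cup\{\infty\}$, so that the complement of the poles is $S^2\times\mathbb R$. Corners are always smoothed. Let $a_1,a_2,a_3$ be the arcs obtained by suspending the points $1,2,3$. The unknot $O=a_1\cup a_2$ bounds the suspension $\Delta$ of the segment $[1,2]$. Attach a thin band to $\Delta$ along $a_3$, with no twist or one half twist, and push the interior of the result into $B^4$. This gives the standard annulus $F_0$ or Möbius strip $F_{-1}$.

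The double cover of $S^3$ branched along $O$ is the suspension of the double cover $S^2\to S^2$ branched at $1$ and $2$. So the preimage $U$ of $a_3$ is an unknot. A band lifts to a 2-handle along the preimage of its core [AK]. Hence, for $e\in\{0,-1\}$, the double cover of $B^4$ branched along $F_e$ is
$$E_e=B^4\cup(\text{2-handle along }U\text{ with framing }e).$$
Here we choose the sign of the half twist to give $-1$. The interior of $E_0$ is $S^2\times\mathbb R^2$, and that of $E_{-1}$ is $\overline{\mathbb{CP}}{}^2\setminus\mathrm{pt}$.

Let $K$ be a link in $S^3\setminus(a_1\cup a_2\cup a_3)$ such that **$K\cup O$ is an unlink**. The main example is a set of meridians of $a_3$. Take disjoint spanning discs for $K$ in $S^3\setminus O$. Push them into $B^4$, deeper than the band but less deep than $\Delta$. The resulting discs $D$ miss $F_e$. Define
$$S_e(K)=\operatorname{int}F_e\ \subset\ B^4[D].$$

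Each disc of $D$ has two lifts, and so does each Casson handle. The double branched cover of $S_e(K)$ is therefore
$$X_e(K)=E_e[\widetilde D],$$
where tildes denote preimages. The discs $\widetilde D$ are pushed-in disjoint spanning discs for $\widetilde K$. So a Kirby diagram of $X_e(K)$ consists of the $e$-framed knot $U$, the dotted unlink $\widetilde K$, and a $0$-framed $CH_+$ on a meridian of each dotted circle. By (1), $X_e(K)$ is homeomorphic to $\operatorname{int}E_e$ and embeds smoothly in it.

**Lemma 1.** *$B^4[D]$ is diffeomorphic to $\mathbb R^4$, and $S_e(K)$ is a topologically standard proper surface in it.*

*Proof.* We use the usual argument that a Casson handle has standard interior [F, §2]. Let $V_j$ be the 1-handlebody $B^4\setminus\nu D$ together with the first $j$ stages of each Casson handle. Starting from the bottom, each 2-handle cancels the preceding 1-handle, so $V_j$ is a 1-handlebody. The next stage kills its fundamental group, so its spine is null-homotopic in $V_{j+1}$.

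Homotopic embedded graphs in a 4-manifold are isotopic. Hence every compact subset of $B^4[D]$ lies in a smooth ball. By the disc theorem, a manifold exhausted by smooth 4-balls is $\mathbb R^4$.

The homeomorphism (1) carries $S_e(K)$ to $\operatorname{int}F_e\subset\operatorname{int}B^4$, and it is a diffeomorphism on an open set. By the last paragraph of §2, it gives a topological isotopy. ∎

## 4. The genus of the cover

If $H_2(X)\cong\mathbb Z$, let $g(X)$ be the least genus of a smoothly embedded closed connected oriented surface representing a generator.

There is an easy upper bound:
$$g(X_e(K))\le s\quad\text{if $U$ bounds a disc in $S^3$ meeting $\widetilde K$ transversely in $s$ points.}\tag{2}$$
Indeed, that disc and the core of the 2-handle form a generating sphere in $E_e$. It meets the handles $\nu\widetilde D$ in $s$ parallel copies of their cores. Replace these by disjoint parallel copies of the genus-one surfaces in the Casson handles.

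The lower bound is the next lemma. Section 5 needs only the one-strand braid, for which the circles $J_i$ are meridians of $U$.

**Lemma 2.** *Let $\beta$ be a $d$-strand braid with $2q$ positive and $q$ negative crossings. Suppose $U\cup J_1\cup\dots\cup J_N$, with $N\ge2$, is the connected sum along $U$ of $N$ copies of the closure of $\beta$, where $J_i$ is the axis of the $i$-th copy. Let $D_J$ be pushed-in disjoint spanning discs for the $J_i$. Then*
$$2g(E_e[D_J])\ge N(d+1).$$

*Proof.* A compact surface lies in some finite stage $Y$ of $E_e[D_J]$, and we make $Y$ Stein. Each 1-handle of $Y$ carries a copy of $\mu$ and a copy of either $\beta$ or $W$. The attaching circles of the 2-handles are connected sums of these curves. Use the following fronts.

- Draw $\mu$ as a horizontal strand above the others. It has $tb=0$.
- Draw $\beta$ from left to right. A positive crossing is an ordinary front crossing. At a negative crossing, one strand makes a zigzag whose backward segment crosses the other strand. So $tb=(2q-q)-q=0$.
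- Draw $W$ as two strands from the left ending in a right cusp, clasped with two strands from the right ending in a left cusp. Both crossings are positive, so $tb=2-1=1$.

```
      ---------------     mu

      ------\ /------
             X
            < >           W
             X
      ------/ \------
```

Then $tb(U)=N-1$, and every other attaching circle $\mu\#W$ has $tb=2$. Stabilize $U$ exactly $N-2-e$ times, and each $\mu\#W$ once. The framings $e$ and $0$ now equal $tb-1$, so $Y$ is Stein by (T2).

Let $\gamma_i$ be the attaching circle of the first-stage 2-handle at $J_i$. Algebraically, $U$ runs $d$ times over each 1-handle $J_i$, while $\gamma_i$ runs once over $J_i$ and zero times over all other 1-handles. So $H_2(Y)$ is generated by the cycle of 2-handles
$$\sigma=h_U-d\sum_i h_{\gamma_i},$$
and
$$\sigma^2=e,\qquad \langle c_1,\sigma\rangle=r(U)-d\sum_i r(\gamma_i).$$

By choosing the signs of the stabilizations, we can make their total contribution to $\langle c_1,\sigma\rangle$ equal to either of $\pm(N-2-e+Nd)$. For one of these choices, $|\langle c_1,\sigma\rangle|\ge N-2-e+Nd$. Now (T3) gives $2g-2\ge N(d+1)-2$. ∎

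## 5. End sums and the conclusion

The next fact is due to Gompf. It is proved in [E] using Quinn's stable homeomorphism theorem. Here is a direct proof.

**Lemma 3.** *If $H_2(X)\cong\mathbb Z$ and $R$ is a small smoothing of $\mathbb R^4$, then $g(X\natural R)=g(X)$.*

*Proof.* Write $X\natural R=\hat X\cup_{\mathbb R^3}\hat R$, where $\hat X\subset X$ and $\hat R\subset R$ have interiors diffeomorphic to $X$ and $R$. This shows that $g(X\natural R)\le g(X)$.

Conversely, a generating surface in $X\natural R$ lies in $\hat X\cup R_0$, for some compact codimension-0 submanifold $R_0\subset\hat R$ that meets $\mathbb R^3$ in a 3-ball $b$. Embed $R_0$ in $S^4$, and delete an open 4-ball adjacent to $b$ on the outside of $R_0$. This embeds $R_0$ in $B^4$ with $b\subset\partial B^4$. Hence
$$\hat X\cup_bR_0\ \subset\ \hat X\cup_bB^4\ \cong\ \hat X\ \subset\ X.$$
On $H_2(\hat X\cup_bR_0)=H_2(X)\oplus H_2(R_0)$, both this embedding and the inclusion into $X\natural R$ induce the projection to the first summand. So the surface also generates $H_2(X)$. ∎

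**Proposition 4.** *Fix $e$, and let $K_1,K_2,\dots$ be links as in §3 for which the numbers $g(X_e(K_n))$ are positive and distinct. Then the surfaces $S_n=S_e(K_n)$ satisfy (a), (b) and (c). If $e=0$ and $S_n\natural P$ is isotopic to $S_k$ for an exotic plane $P$, then $P$ is small and $n=k$.*

*Proof.* Write $X_n=X_e(K_n)$. The cover of a standard surface has $H_2$ generated by an embedded sphere. This remains true after end-summing the surface with exotic planes. Together with §3, this gives (a) and (b). Lemma 3 gives (c).

For the last claim, we have
$$R_P\subset X_n\natural R_P\cong X_k\subset S^2\times\mathbb R^2\subset\mathbb R^4.$$
So $P$ is small. Lemma 3 gives $g(X_n)=g(X_k)$, and hence $n=k$. ∎

**The examples.** Let $K_n$ consist of $n$ meridians of $a_3$. Then $\widetilde K_n$ consists of $2n$ meridians of $U$. By (2), and by Lemma 2 with $d=1$ and $N=2n$,
$$g(X_e(K_n))=2n.$$
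So Proposition 4 applies. The surfaces $M_n=S_{-1}(K_n)$ prove the theorem for Möbius strips. The annuli $S_0(K_n)$ satisfy every assertion, except possibly (d) with $n=k$ and $P$ small.

## 6. The case $n=k$

We now choose $K$ so that each end of the annulus, taken by itself, is standard. An end is *standard* if it has a closed neighbourhood $\alpha$ in the surface with
$$(\mathbb R^4,\alpha)\cong(\mathbb R^4,\mathbb R^2\setminus\operatorname{int}D^2).$$
The same then holds for every such half-open annular neighbourhood of that end, since any two are ambiently isotopic.

**Lemma 5.** *Suppose both ends of $A=S_0(K)$ are standard. If $P$ is a plane and $A\natural P$ is isotopic to $A$, where the sum is taken at either end, then $P$ is standard.*

*Proof.* Let $\alpha$ be an annular end neighbourhood in $A$ containing the summing ray. Since $\alpha$ is the standard plane minus a disc, $\alpha\natural P$ is $P$ minus a disc. It is also an end neighbourhood in $A\natural P\cong A$, so it is standard. We may therefore assume that $P$ agrees with $\mathbb R^2$ outside the interior of a round ball $B$. Cap off $(B,B\cap P)$ with the trivial ball pair to obtain a 2-knot $\mathcal K$.

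The pair $(B^4,F_0)$ lies in the unknot $\mathcal O=(S^4,S^2)$, as one sees by capping off its boundary circles with trivial discs. So by (1), $(\mathbb R^4,A)$ is an open subpair of $\mathcal O$. Since $(B,B\cap P)$ embeds in $(\mathbb R^4,A\natural P)\cong(\mathbb R^4,A)$, it embeds in $\mathcal O$. Capping off its complement gives a pair $\mathcal K'$ with $\mathcal K\#\mathcal K'\cong\mathcal O$. Mazur's swindle [M], with infinite connected sums taken in a row, now gives
$$(\mathbb R^4,P)\cong\mathcal K\#(\mathcal K'\#\mathcal K)\#(\mathcal K'\#\mathcal K)\#\cdots\cong(\mathcal K\#\mathcal K')\#(\mathcal K\#\mathcal K')\#\cdots\cong(\mathbb R^4,\mathbb R^2).\qquad∎$$

**The link.** Choose a base point near $\infty$ in the lower half-plane. Let $x_1,x_2,x_3$ be the standard loops around $1,2,3$, oriented so that $x_1x_2x_3$ is a small loop around $\infty$. With $[x,y]=xyx^{-1}y^{-1}$, put
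$$w=[[x_1,x_3],x_2].$$
Take the graph of the loop $w$ in $S^2\times[0,1]$. Close it up with the segment $\{\infty\}\times[0,1]$ and two short horizontal arcs, obtaining a knot $\kappa$. Let $K$ consist of $m\ge2$ copies of $\kappa$ stacked at disjoint heights.

**The ends are standard.** Killing any one $x_i$ kills $w$, and a null-homotopy of $w$ straightens its graph. So $K\cup a_i\cup a_j$ is an unlink whenever $i\ne j$. In particular $K\cup O$ is an unlink, and §3 applies.

The components of $\partial F_0$ are parallel to $a_1\cup a_3$ and $a_2\cup a_3$. Each is therefore an unknot in a 3-ball of $S^3$ that misses $K$. Let $\alpha$ be the corresponding end of $S_0(K)$. Then $(B^4[D],\alpha)$ is obtained from the standard half-open annulus in $\mathbb R^4$ by end-summing the ambient space with $B^4[D]$, away from the annulus. Since $B^4[D]\cong\mathbb R^4$, this does not change the pair. So both ends are standard.

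**The lifted link.** In the double cover of $S^2$, let $3',3''$ and $\infty',\infty''$ be the preimages of $3$ and $\infty$. Let $\kappa'$ be the lift of $\kappa$ that is closed up along $\infty'$. The link $U\cup\kappa'$ depends only on the class of the lift of $w$ in $\pi_1(S^2\setminus\{3',3'',\infty'\})$.

To compute this class we may set $x_1^2=x_2^2=1$, since the branch points are filled in. The words $u=x_3$ and $v=x_1x_3x_1$ lift to loops around $3'$ and $3''$ with disjoint embedded tails. The word $x_2x_3x_1$ lifts to a loop around $\infty''$, which is trivial. Hence $x_1x_2=v$, the small loop around $\infty'$ is $x_1x_2x_3=vu$, and
$$w=(x_1x_3x_1)\,x_3^{-1}\,(x_2x_3x_1)\,x_3^{-1}\,(x_1x_2)=v\,u^{-1}u^{-1}v.$$

The loops $v$ and $u^{-1}$ each go once around the cylinder $S^2\setminus\{3',3''\}$. They go in the same direction and pass on opposite sides of $\infty'$. So $\kappa'$ is a helix with four turns around $U$, closed up by a descending arc. One extreme turn forms only a removable curl with this arc. The arc passes the other three turns on the sides given by $u^{-1},u^{-1},v$.

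Thus $\kappa'$ is a closed 4-braid with axis $U$, with two crossings of one sign and one of the other. Reflecting $\kappa$ in the height direction if necessary, we make two of them positive.

Each component of $U\cup\kappa'$ has one maximum, so this is a 2-bridge link. An orientation-preserving diffeomorphism of $S^3$ exchanges the components of any 2-bridge link, because the pillowcase rotations of the bridge sphere extend over both rational tangles. Hence $U$ is the closure of the same braid, with axis $\kappa'$.

**The genus.** Keep the Casson handles at the $m$ copies of $\kappa'$, and embed the other $m$ in standard handles by (T1). This embeds $X_0(K)$, isomorphically on $H_2$, in a manifold as in Lemma 2 with $d=4$, $q=1$ and $N=m$. The level spheres between the copies give the connected sum decomposition.

For an upper bound, the suspension of the segment $[2,3]$ lifts to a disc bounded by $U$. The loop $w$ crosses this segment six times, once for each letter $x_2^{\pm1}$ or $x_3^{\pm1}$. So the disc meets $\widetilde K$ in $12m$ points. Lemma 2 and (2) give
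$$\tfrac52m\le g(X_0(K))\le12m.$$

**End of the proof.** Let $A_n=S_0(K)$ with $m=5^n$, for $n\ge1$. Since $12m<\tfrac52\cdot5m$, the genera are positive and strictly increasing. Proposition 4 gives (a), (b), (c), and (d) for $n\ne k$. Lemma 5 gives (d) for $n=k$. ∎

## References

[AK] S. Akbulut and R. Kirby, *Branched covers of surfaces in 4-manifolds*, Math. Ann. 252 (1980), 111–131.

[C] A. Casson, *Three lectures on new infinite constructions in 4-dimensional manifolds*, in: À la recherche de la topologie perdue, Progr. Math. 62, Birkhäuser, 1986, 201–244.

[E] S. Eli, *Irreducible proper 2-knots from exotic open 2-handles*, arXiv:2607.19481 (2026).

[El] Y. Eliashberg, *Topological characterization of Stein manifolds of dimension > 2*, Internat. J. Math. 1 (1990), 29–46.

[EH] J. Etnyre and K. Honda, *On connected sums and Legendrian knots*, Adv. Math. 179 (2003), 59–74; arXiv:math/0205310.

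[F] M. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982), 357–453.

[Fo] F. Forstnerič, *Stein domains in complex surfaces*, J. Geom. Anal. 13 (2003), 77–94; arXiv:math/0201097.

[G1] R. Gompf, *Handlebody construction of Stein surfaces*, Ann. of Math. 148 (1998), 619–693.

[G2] R. Gompf, *Minimal genera of open 4-manifolds*, Geom. Topol. 21 (2017), 107–155.

[G3] R. Gompf, *Topologically trivial proper 2-knots*, Geom. Topol. 29 (2025), 71–125.

[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

[LM] P. Lisca and G. Matić, *Stein 4-manifolds with boundary and contact structures*, Topology Appl. 88 (1998), 55–66.

[M] B. Mazur, *On embeddings of spheres*, Bull. Amer. Math. Soc. 65 (1959), 59–65.

[OS] P. Ozsváth and Z. Szabó, *The symplectic Thom conjecture*, Ann. of Math. 151 (2000), 93–124.
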